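\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Orth}{\mathbb{O}(3)}
\newcommand{\Sim}{\mathbb{M}}
\newcommand{\Sgr}{\mathbb{S}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\scalar}[1]{\langle #1\rangle}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{A short proof of the classification of stationary solutions to spatial kinetic-type equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mentemeier and Verovkin \cite{MV} classified the stationary solutions of a family of kinetic-type equations that contains the homogeneous Boltzmann equation for elastic and inelastic Maxwellian molecules. We give a short proof of their theorem which uses no infinitely divisible laws, triangular arrays or L\'evy measures. We linearise the multiplicative martingale of a solution and identify the limit by the harmonic function method of Alsmeyer and Mallein \cite{AM}. The extra hypothesis that \cite{MV} imposes in the elastic case is not needed.
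\end{abstract}

\section{Introduction}

\subsection{Kinetic-type equations}

Consider a spatially homogeneous gas of Maxwellian molecules with angular cut-off; see \cite{Villani} for background. The Fourier transform $\phi_t$ of its velocity distribution evolves according to
\[
\frac{\partial}{\partial t}\phi_t=\widehat Q_+(\phi_t,\phi_t)-\phi_t .
\]
By \cite{BLM,DR}, the gain operator can be written as an expectation,
\[
\widehat Q_+(\phi,\phi)(roe_3)=\E\big[\phi(roR_1O_1e_3)\,\phi(roR_2O_2e_3)\big],
\qquad r\ge0,\ o\in\Orth .
\]
Here $\Orth$ is the orthogonal group of $\R^3$, $e_3=(0,0,1)^\top$, the random variables $R_1,R_2$ are nonnegative, and $O_1,O_2$ are random elements of $\Orth$. Allowing a general law for $(R_1,O_1,R_2,O_2)$ gives the class of kinetic-type equations. This paper concerns their equilibria, that is, the characteristic functions $\phi$ with
\begin{equation}\label{eq:stationary}
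\phi=\widehat Q_+(\phi,\phi).
\end{equation}
These were classified in \cite[Theorem 3.4]{MV}, and our aim is a simpler proof of that theorem.

\subsection{Setup and assumptions}

We keep the four assumptions of \cite{MV}. Put $m(\gamma):=\E[R_1^\gamma+R_2^\gamma]$. The first two are
\begin{gather}
m(\alpha)=1\quad\text{for some }\alpha\in(0,2],\tag{A1}\label{A1}\\
m'(\alpha)=\E\big[R_1^\alpha\log R_1+R_2^\alpha\log R_2\big]\in(-\infty,0),\tag{A2}\label{A2}
\end{gather}
where the derivative is taken from the left and $0\log0:=0$. The third is the equality in law
\begin{equation}\tag{A3}\label{A3}
(oR_1O_1e_3,\,oR_2O_2e_3)\overset{d}{=}(uR_1O_1e_3,\,uR_2O_2e_3)
\end{equation}
for all $o,u\in\Orth$ with $oe_3=ue_3$. Its only role is to make $\widehat Q_+$ well defined. The fourth restricts the tail of a random vector $X$ with characteristic function $\phi$: for some $C<\infty$,
\begin{equation}\tag{A4}\label{A4}
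\P(\norm X>t)\le Ct^{-\alpha}\quad\text{for all }t>0 .
\end{equation}
We write $\norm\cdot$ for both the Euclidean norm and the operator norm. The value of $C$ may change from line to line.

\subsection{Ad hoc statement of the main result}

Let $\Sim:=\{ro: r>0,\ o\in\Orth\}$ be the group of similarities. We identify a pair $(r,o)$ with the matrix $ro$ and put $T_j:=R_jO_j$. Let $\Sgr$ be the smallest closed subgroup of $\Sim$ such that $T_1,T_2\in\Sgr\cup\{0\}$ a.s. The full result is Theorem \ref{thm:main}. For $\alpha<1$ it takes the following form, in which $W_\infty\ge0$ is a random variable of mean one defined in Section \ref{sec:additive}.

\begin{thm}
Under \eqref{A1}--\eqref{A4} with $\alpha<1$, the characteristic function $\phi$ solves \eqref{eq:stationary} exactly when
\[
\phi(roe_3)=\E\big[e^{-W_\infty K(r,o)}\big],\qquad r\ge0,\ o\in\Orth,
\]
for some complex-valued $K$ with $K(0,\cdot)=0$ and $K(rs,ou)=s^\alpha K(r,o)$ for all $(s,u)\in\Sgr$.
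\end{thm}

The idea of the proof is visible in this case. Iterating \eqref{eq:stationary} expresses $\phi$ as the mean of a product $\prod_v\phi(\xi_v)$ with many small random arguments $\xi_v$. This product is close to $\exp(-\sum_v(1-\phi(\xi_v)))$, and by \eqref{A4} the sum is dominated by a uniformly integrable martingale. The mean $K$ of its limit therefore solves a \emph{linear} equation, and a maximum principle shows that $K$ has the stated invariance.

\subsection{Related works}

Stationary solutions in the normal domain of attraction of a stable law were studied in \cite{BLM}. The general classification is due to \cite{MV}. Its proof follows the approach to smoothing equations developed in \cite{Caliebe,AMe,MM}. The limit of a multiplicative martingale is shown to be, in every direction, the characteristic function of an infinitely divisible law. The random L\'evy measure, shift and variance are then analysed one after another, using convergence criteria for triangular arrays. We start from the same martingale, which is a standard tool (see \cite{BK,ABM}), but omit all of this analysis.

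The work closest to ours in method is that of Alsmeyer and Mallein \cite{AM}, who solve $f(t)=\E\prod_jf(tT_j)$ for scalar weights and monotone $f:[0,\infty)\to[0,1]$. They take the mean of the logarithm of the martingale limit, apply a Choquet--Deny lemma to it, and recover the limit by conditioning. Proposition \ref{prop:identify} is this argument on the group $\Sim$. The contradiction in Lemma \ref{lem:second} is of the same kind as the one in their tameness lemma.

Their result does not cover \eqref{eq:stationary}, where the weights do not commute and $\phi$ is complex-valued and, for $\alpha>1$, may have a linear term at the origin that is larger than $\norm\xi^\alpha$. We add two ingredients. Proposition \ref{prop:converge} separates the linear term from the rest and shows that both parts converge. Lemma \ref{lem:second} settles the case $\alpha=2$ by averaging over finitely many orthogonal matrices.

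The Choquet--Deny property of $\Sim$ goes back to Guivarc'h \cite{Guivarch}, and is quoted from there in \cite{MM,MV}. We need it only for uniformly continuous functions. For these we include a proof, adapted from the classical argument on the real line in \cite[Section XI.2]{Feller}.

\subsubsection*{Structure of the paper}
Section \ref{sec:branching} sets up the branching process and proves the Choquet--Deny lemma. The theorem is stated in Section \ref{sec:main} and proved in Section \ref{sec:proofs}. Apart from textbook analysis and martingale theory, we use without proof only two standard facts on branching random walks, \eqref{eq:max} and \eqref{eq:Biggins}. Both are also used in \cite{MV}.

\section{Branching processes and martingales}\label{sec:branching}

In this section we assume \eqref{A1} and \eqref{A2}.

\subsection{A weighted branching process}

The nodes of the binary tree are the finite words $v$ in the letters $1,2$, and $|v|$ is the length of $v$. Let $\bB=(R_1(v),O_1(v),R_2(v),O_2(v))_v$ be a family of independent copies of $(R_1,O_1,R_2,O_2)$, with the original tuple at the root $\emptyset$. Let $F_n$ be the $\sigma$-field generated by the tuples with $|v|<n$. Starting from $L(\emptyset):=1$ and $U(\emptyset):=\Id$, set
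\[
L(vj):=L(v)R_j(v),\qquad U(vj):=U(v)O_j(v),\qquad T(v):=L(v)U(v).
\]
Then $T(v)\in\Sgr\cup\{0\}$ a.s. If $\zeta$ is a function of $\bB$, then $[\zeta]_v$ denotes the same function of the subtree rooted at $v$. The subtrees rooted in generation $n$ are independent copies of $\bB$ and are independent of $F_n$. (In \cite{MV} the nodes also carry i.i.d.\ lifetimes. Including them in $\bB$ changes nothing below.)

By \cite[Theorem 3]{Biggins98}, if $m(\alpha)=1$ and the expected number of nonzero $R_j$ exceeds one, then
\begin{equation}\label{eq:max}
\max_{|v|=n}L(v)\to0\quad\text{a.s.}
\end{equation}
The second condition holds here by \eqref{A2} and the convexity of $m$.

\subsection{The associated random walk}

By \eqref{A1}, the formula
\[
\rho(A):=\E\big[R_1^\alpha\mathbf 1_A(T_1)+R_2^\alpha\mathbf 1_A(T_2)\big]
\]
defines a probability measure on $\Sim$. The closed group generated by $\supp\rho$ is $\Sgr$. We give $\Sim$ the metric
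\[
d(ro,su):=|\log(r/s)|+\norm{o-u},
\]
which is invariant under both left and right multiplication.

\begin{lem}[Choquet--Deny]\label{lem:CD}
Let $f:\Sim\to\CC$ be bounded and uniformly continuous, and suppose that
\begin{equation}\label{eq:harmonic}
f(g)=\int f(gh)\,\rho(\mathrm dh)\quad\text{for all }g\in\Sim .
\end{equation}
Then $f(ga)=f(g)$ for all $g\in\Sim$ and $a\in\Sgr$.
\end{lem}

\begin{proof}
We may take $f$ real. The elements $a$ with $f(\cdot\,a)=f$ form a closed group, so we may take $a\in\supp\rho$. Since $-f$ and the translates $f(g\,\cdot)$ satisfy the same hypotheses as $f$, it suffices to prove $f(a)\le f(\Id)$.

Let $\Gamma$ consist of $\Id$ and all finite products of elements of $\supp\rho$, and put
\[
D(g):=f(ag)-f(g),\qquad c:=\sup_{g\in\Gamma}D(g).
\]
We show that $c\le0$. The function $D$ is again bounded and uniformly continuous, and satisfies \eqref{eq:harmonic}. Choose $g_n\in\Gamma$ such that $D(g_n)\to c$ and the orthogonal parts $o_n$ of $g_n$ converge.

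\textbf{Step 1}: \emph{$D(g_nh)\to c$ for every $h\in\Gamma$.} On $\supp\rho$, the functions $h\mapsto c-D(g_nh)$ are nonnegative and equicontinuous, and their $\rho$-integrals $c-D(g_n)$ tend to $0$. Every ball around a point of $\supp\rho$ has positive mass, so they tend to $0$ at each $h\in\supp\rho$. Repeating this with $g_nh$ in place of $g_n$ gives the claim for products.

\textbf{Step 2}: \emph{$c\le0$.} Let $\delta>0$. Fix $l$ with $\norm{o_n-o_l}<\delta$ for $n\ge l$. Since $\Orth$ is a compact group, there is $k\ge1$ with $\norm{o_l^k-\Id}<\delta$. For $n\ge l$, the orthogonal part of $p_n:=g_ng_l^{k-1}$ is then within $2\delta$ of $\Id$. Hence
\[
d(ap_na^j,p_na^{j+1})=d(ap_n,p_na)\le4\delta\quad\text{for all }j\ge0 .
\]
With $\omega$ denoting the modulus of continuity of $f$, telescoping gives
\[
\sum_{j=0}^{J-1}D(p_na^j)\le f(p_na^J)-f(p_n)+J\omega(4\delta).
\]
Let $n\to\infty$. By Step 1, $Jc\le2\sup|f|+J\omega(4\delta)$. Now divide by $J$, let $J\to\infty$, and let $\delta\to0$.
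\end{proof}

\subsection{The additive martingale}\label{sec:additive}

By \eqref{A1}, $W_n:=\sum_{|v|=n}L(v)^\alpha$ is a nonnegative martingale of mean one. Let $W_\infty$ be its a.s.\ limit. Biggins' theorem \cite{Biggins77,Lyons} states that \eqref{A1}, \eqref{A2} and $\E[W_1\log^+W_1]<\infty$ imply
\begin{equation}\label{eq:Biggins}
W_n\to W_\infty\ \text{ in }L^1,\qquad\text{and so}\quad\E W_\infty=1 .
\end{equation}
The moment condition is automatic here, because $W_1\le2\max_jR_j^\alpha$ and \eqref{A2} gives $\E[R_j^\alpha\log^+R_j]<\infty$. Splitting $W_{n+k}$ at generation $n$ and letting $k\to\infty$ yields
\begin{equation}\label{eq:W}
W_\infty=\sum_{|v|=n}L(v)^\alpha[W_\infty]_v\quad\text{a.s.}
\end{equation}

\section{Main result}\label{sec:main}

Besides $W_\infty$, the classification involves random functions $V:\Orth\to[0,\infty)$ and $Y:\Orth\to\R$. They are measurable functions of $(o,\bB)$ such that, for all $o$ and $n$,
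\begin{align}
V(o)&=\sum_{|v|=n}L(v)^2\,[V]_v(oU(v))\quad\text{a.s.},\label{eq:V}\\
Y(o)&=\sum_{|v|=n}L(v)\,[Y]_v(oU(v))\quad\text{a.s.}\label{eq:Y}
\end{align}
It also involves a deterministic function $K:[0,\infty)\times\Orth\to\CC$ that is \emph{$(\Sgr,\alpha)$-invariant}, meaning that $K(rs,ou)=s^\alpha K(r,o)$ whenever $(s,u)\in\Sgr$.

\begin{thm}\label{thm:main}
Suppose that \eqref{A1}--\eqref{A4} hold with $\alpha\in(0,2]\setminus\{1\}$, where $X$ is a random vector in $\R^3$ with characteristic function $\phi$. Then $\phi$ solves \eqref{eq:stationary} if and only if there are solutions $V$ of \eqref{eq:V} and $Y$ of \eqref{eq:Y} and an $(\Sgr,\alpha)$-invariant function $K$ such that
\begin{equation}\label{eq:rep}
\phi(roe_3)=\E\Big[\exp\Big\{-\tfrac12r^2V(o)+irY(o)-W_\infty K(r,o)\Big\}\Big]
\end{equation}
for all $r\ge0$ and $o\in\Orth$. Every solution has such a representation with $Y=0$ if $\alpha<1$, with $V=0$ if $\alpha<2$, and with $K=0$ if $\alpha=2$.
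\end{thm}

This is \cite[Theorem 3.4]{MV}, except that for $\alpha=2$ we do not assume $\Sgr$ to be the product of a group of dilations and a subgroup of $\Orth$. As in \cite{MV}, the vanishing statements refer to the triple constructed in the proof. The triple is not unique: for $\alpha=2$, the choices $(V,K)=(W_\infty,0)$ and $(V,K)=(0,r^2/2)$ give the same exponent.

\begin{rem}
The proof also describes the triple. The function $K$ is continuous. For $\alpha>1$,
\[
Y(o)=\lim_{n\to\infty}\sum_{|v|=n}\scalar{oT(v)e_3,\E X}.
\]
For $\alpha=2$, $V(o)$ is a deterministic multiple of $W_\infty$, and \eqref{A4} is not used.
\end{rem}

\section{Proofs}\label{sec:proofs}

In Sections \ref{sec:origin}--\ref{sec:identify}, the assumptions of Theorem \ref{thm:main} are in force and $\phi$ solves \eqref{eq:stationary}. The letters $g,g'$ denote elements of $\Sim\cup\{0\}$. Note that $\norm{gT(v)e_3}=\norm gL(v)$.

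\subsection{Multiplicative martingales and the behaviour at the origin}\label{sec:origin}

Put
\[
M_n(g):=\prod_{|v|=n}\phi(gT(v)e_3).
\]
Applying \eqref{eq:stationary} at each node of generation $n$ gives $\E[M_{n+1}(g)\mid F_n]=M_n(g)$. As $|M_n(g)|\le1$, the limit $M_\infty(g)$ exists a.s.\ for each fixed $g$, and
\begin{equation}\label{eq:M}
\phi(ge_3)=\E[M_\infty(g)].
\end{equation}

\begin{lem}\label{lem:second}
If $\alpha=2$, then $\E\norm X^2<\infty$.
\end{lem}

\begin{proof}
Suppose not, and let $X'$ be an independent copy of $X$. By Fubini's theorem, $\E\norm{X-X'}^2=\infty$. Let $\Pi\subset\Orth$ be the set of the $48$ signed permutation matrices, and put
\[
q(\xi):=\sum_{o\in\Pi}\big(1-|\phi(o\xi)|^2\big)=\E\sum_{o\in\Pi}\big(1-\cos\scalar{o\xi,X-X'}\big).
\]
Summing first over signs and then over permutations gives $\sum_{o\in\Pi}\scalar{o\xi,x}^2=16\norm\xi^2\norm x^2$. So Fatou's lemma shows that $q(\xi)/\norm\xi^2\to\infty$ as $\xi\to0$.

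Fix $r>0$. Using $t\le e^{-(1-t)}$, then \eqref{eq:max} and $\sum_{|v|=n}L(v)^2\to W_\infty$, we obtain
\[
\prod_{o\in\Pi}|M_n(ro)|^2\le\exp\Big\{-\sum_{|v|=n}q(rT(v)e_3)\Big\}\to0
\quad\text{a.s.\ on }\{W_\infty>0\}.
\]
By \eqref{eq:M}, $|\phi(roe_3)|\le\P(M_\infty(ro)\ne0)$. Therefore
\[
\P(W_\infty>0)\le\sum_{o\in\Pi}\P(M_\infty(ro)=0)\le\sum_{o\in\Pi}\big(1-|\phi(roe_3)|\big).
\]
The right side tends to $0$ as $r\to0$, which contradicts $\E W_\infty=1$.
\end{proof}

Let $\mu:=0$ if $\alpha<1$ and $\mu:=\E X$ if $\alpha>1$. The mean exists by \eqref{A4} or Lemma \ref{lem:second}. Define
\[
Z:=X-\mu,\qquad \psi(\xi):=1-\E e^{i\scalar{\xi,Z}},\qquad \beta:=\alpha\wedge1 .
\]
The following estimate is of a classical kind.

\begin{lem}\label{lem:holder}
For all $\xi,\eta\in\R^3$,
\[
|\psi(\xi)-\psi(\eta)|\le C(\norm\xi\vee\norm\eta)^{\alpha-\beta}\norm{\xi-\eta}^\beta .
\]
In particular, $|\psi(\xi)|\le C\norm\xi^\alpha$.
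\end{lem}

\begin{proof}
For $\alpha<1$ and $s:=\norm{\xi-\eta}$, assumption \eqref{A4} gives
\[
|\psi(\xi)-\psi(\eta)|\le\E[2\wedge s\norm X]=\int_0^2\P(s\norm X>t)\,\mathrm dt\le Cs^\alpha .
\]
For $\alpha>1$ it suffices to prove $\norm{\nabla\psi(\xi)}\le Cs^{\alpha-1}$, where now $s:=\norm\xi$. Since $\E Z=0$,
\[
\norm{\nabla\psi(\xi)}=\big\lVert\E\big[Z(e^{i\scalar{\xi,Z}}-1)\big]\big\rVert
\le\E\big[\norm Z\,(2\wedge s\norm Z)\big].
\]
If $\alpha=2$, this is at most $s\,\E\norm Z^2$, and Lemma \ref{lem:second} applies. If $1<\alpha<2$, then $Z$ satisfies \eqref{A4} with a larger constant, and for $s>0$ the right side equals
\[
\int_0^{2/s}2st\,\P(\norm Z>t)\,\mathrm dt+\int_{2/s}^\infty2\,\P(\norm Z>t)\,\mathrm dt\le Cs^{\alpha-1}.\qedhere
\]
\end{proof}

\subsection{Linearising the multiplicative martingale}

We compare $M_n$ with the exponential of two sums,
\[
Y_n(o):=\sum_{|v|=n}\scalar{oT(v)e_3,\mu},\qquad H_n(g):=\sum_{|v|=n}\psi(gT(v)e_3).
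\]
Lemma \ref{lem:holder}, summed over generation $n$, gives
\begin{equation}\label{eq:H}
\begin{split}
|H_n(g)-H_n(g')|&\le CW_n(\norm g\vee\norm{g'})^{\alpha-\beta}\norm{g-g'}^\beta,\\
|H_n(g)|&\le CW_n\norm g^\alpha .
\end{split}
\end{equation}

\begin{prop}\label{prop:converge}
Let $o\in\Orth$ and $r\ge0$. Almost surely, the limits $Y(o):=\lim_nY_n(o)$ and $H(ro):=\lim_nH_n(ro)$ exist and are finite, and
\[
M_\infty(ro)=\exp\{irY(o)-H(ro)\}.
\]
\end{prop}

\begin{proof}
Fix $o$. We work with a realisation of $\bB$ for which $\sup_nW_n<\infty$, \eqref{eq:max} holds, and $M_n(ro)$ converges for Lebesgue-almost every $r\ge0$. By Fubini's theorem, almost every realisation has these properties.

\textbf{Step 1}: Put $z_v:=\psi(roT(v)e_3)$, so that $M_n(ro)=e^{irY_n(o)}\prod_{|v|=n}(1-z_v)$. We have $|1-z_v|\le1$, hence $\operatorname{Re}z_v\ge0$. It follows that $|e^{-z_v}|\le1$ and $|1-z_v-e^{-z_v}|\le|z_v|^2$. Replacing one factor at a time, we get for every $r\ge0$
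\begin{equation}\label{eq:linear}
\big|M_n(ro)-e^{irY_n(o)-H_n(ro)}\big|\le\sum_{|v|=n}|z_v|^2
\le Cr^{2\alpha}W_n\max_{|v|=n}L(v)^\alpha\to0 .
\end{equation}
It remains to show that $Y_n(o)$ and $H_n(ro)$ converge.

\textbf{Step 2}: By \eqref{eq:H} and the Arzel\`a--Ascoli theorem, every subsequence has a further subsequence along which
\[
Y_n(o)\to y\in[-\infty,\infty]\qquad\text{and}\qquad H_n(ro)\to h(r)\ \text{ for all }r\ge0,
\]
where $h$ is continuous and $|h(r)|\le Cr^\alpha\sup_nW_n$. We show that $y$ is finite and that the pair $(y,h)$ does not depend on the subsequence.

By \eqref{eq:linear}, along this subsequence $e^{irY_n(o)}$ converges for almost every $r$ to some $\chi(r)$ of modulus one. Thus $\int_0^1e^{irY_n(o)}\overline{\chi(r)}\,\mathrm dr\to1$, and the Riemann--Lebesgue lemma rules out $y=\pm\infty$.

Now \eqref{eq:linear} gives $e^{iry-h(r)}=\lim_nM_n(ro)$ for almost every $r$. If $(\tilde y,\tilde h)$ is a second subsequential limit, then the continuous function
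\[
r\mapsto ir(y-\tilde y)-\big(h(r)-\tilde h(r)\big)
\]
takes values in $2\pi i\mathbb Z$ and vanishes at $0$. So it vanishes identically. If $\alpha>1$, dividing by $r$ and letting $r\to0$ gives $y=\tilde y$. If $\alpha<1$, then $y=\tilde y=0$ because $\mu=0$. In both cases $h=\tilde h$ follows.
\end{proof}

\subsection{Determining the random exponent}\label{sec:identify}

By \eqref{eq:H} and \eqref{eq:Biggins}, the sequence $(H_n(g))_n$ is uniformly integrable. Hence $H_n(g)\to H(g)$ in $L^1$, and
\[
K_n(g):=\E H_n(g)\ \longrightarrow\ K(g):=\E H(g)\quad\text{for every }g .
\]
Note that $K(0)=0$. We now follow the scheme of \cite[Section 3]{AM}.

\begin{prop}\label{prop:identify}
For every $g$, we have $K(ga)=\norm a^\alpha K(g)$ for all $a\in\Sgr$, and $H(g)=W_\infty K(g)$ a.s.
\end{prop}

\begin{proof}
Since $H_{n+k}(g)=\sum_{|v|=n}[H_k]_v(gT(v))$, we have $\E[H_{n+k}(g)\mid F_n]=\sum_{|v|=n}K_k(gT(v))$. Letting $k\to\infty$ gives
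\begin{equation}\label{eq:conditional}
\E[H(g)\mid F_n]=\sum_{|v|=n}K(gT(v))\quad\text{a.s.}
\end{equation}
Taking expectations for $n=1$ shows that the function $f(g):=\norm g^{-\alpha}K(g)$ on $\Sim$ satisfies \eqref{eq:harmonic}.

As $\E W_n=1$, the bounds \eqref{eq:H} hold for $K$ with $1$ in place of $W_n$. So $f$ is bounded. Moreover, for $r,t>0$ and $o,u\in\Orth$,
\begin{align*}
|f(ro)-f(rtu)|&\le r^{-\alpha}|K(ro)-K(rtu)|+|t^\alpha-1|\,|f(rtu)|\\
&\le C(1\vee t)^{\alpha-\beta}\norm{o-tu}^\beta+C|t^\alpha-1| .
\end{align*}
So $f$ is uniformly continuous, and Lemma \ref{lem:CD} yields the first assertion.

Since $T(v)\in\Sgr\cup\{0\}$ a.s., \eqref{eq:conditional} now reads $\E[H(g)\mid F_n]=W_nK(g)$. The variable $H(g)$ is integrable and measurable with respect to $\sigma(\bigcup_nF_n)$, so letting $n\to\infty$ yields the second assertion.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

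\begin{proof}[Proof that every solution has the form \eqref{eq:rep}]
Write $K(r,o):=K(ro)$. By \eqref{eq:M} and Propositions \ref{prop:converge} and \ref{prop:identify}, this function is $(\Sgr,\alpha)$-invariant and
\begin{equation}\label{eq:almost}
\phi(roe_3)=\E\big[\exp\{irY(o)-W_\infty K(r,o)\}\big].
\end{equation}
The variable $Y_n(o)$ is linear in the matrix $o$, and finitely many elements of $\Orth$ span its linear hull. So $Y_n(o)$ converges for all $o$ outside a single null set, on which we put $Y:=0$. Letting $k\to\infty$ in
\[
Y_{n+k}(o)=\sum_{|v|=n}L(v)\,[Y_k]_v(oU(v))
\]
gives \eqref{eq:Y}. If $\alpha<1$, then $\mu=0$ and hence $Y=0$. For $\alpha<2$, formula \eqref{eq:almost} is therefore the required representation, with $V=0$.

Let $\alpha=2$. By Lemma \ref{lem:second}, $X$ has a covariance matrix $\Sigma$, and Taylor's formula gives $\norm\xi^{-2}\big(\psi(\xi)-\frac12\scalar{\xi,\Sigma\xi}\big)\to0$ as $\xi\to0$. Together with \eqref{eq:max} and $\sup_nW_n<\infty$, this implies
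\[
H(ro)=\frac{r^2}2\lim_{n\to\infty}\sum_{|v|=n}\scalar{oT(v)e_3,\Sigma\,oT(v)e_3}\quad\text{a.s.}
\]
Taking expectations, $K(ro)=r^2K(o)\ge0$. Put $V(o):=2K(o)W_\infty$. Since
\[
L(v)^2K(oU(v))=K(oT(v))=L(v)^2K(o)\quad\text{a.s.},
\]
equation \eqref{eq:V} follows from \eqref{eq:W}. Finally, $W_\infty K(r,o)=\frac12r^2V(o)$, so \eqref{eq:almost} is of the form \eqref{eq:rep} with this $V$ and with $0$ in place of $K$.
\end{proof}

\begin{proof}[Proof that \eqref{eq:rep} implies stationarity]
Let $\Psi(r,o)$ be the exponent in \eqref{eq:rep}. By invariance, $K(rR_j,oO_j)=R_j^\alpha K(r,o)$ a.s.\ on $\{R_j>0\}$. So \eqref{eq:W}, \eqref{eq:V} and \eqref{eq:Y} with $n=1$ give
\[
\Psi(r,o)=\sum_{j:\,R_j>0}[\Psi]_j(rR_j,oO_j)\quad\text{a.s.}
\]
The two subtrees are independent copies of $\bB$ and are independent of $F_1$. Conditioning on $F_1$ and applying \eqref{eq:rep} in each subtree, we obtain
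\[
\phi(roe_3)=\E\big[e^{\Psi(r,o)}\big]=\E\Big[\prod_{j:\,R_j>0}\phi(roR_jO_je_3)\Big].
\]
The omitted factors equal $\phi(0)=1$, so this is \eqref{eq:stationary}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABM} G. Alsmeyer, J. D. Biggins and M. Meiners. The functional equation of the smoothing transform. \emph{Ann. Probab.} 40 (2012), 2069--2105.

\bibitem{AM} G. Alsmeyer and B. Mallein. A simple method to find all solutions to the functional equation of the smoothing transform. \emph{J. Theoret. Probab.} 35 (2022). arXiv:1907.04111.

\bibitem{AMe} G. Alsmeyer and M. Meiners. Fixed points of the smoothing transform: two-sided solutions. \emph{Probab. Theory Related Fields} 155 (2013), 165--199.

\bibitem{BLM} F. Bassetti, L. Ladelli and D. Matthes. Infinite energy solutions to inelastic homogeneous Boltzmann equations. \emph{Electron. J. Probab.} 20 (2015), no. 89, 1--34.

\bibitem{Biggins77} J. D. Biggins. Martingale convergence in the branching random walk. \emph{J. Appl. Probab.} 14 (1977), 25--37.

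\bibitem{Biggins98} J. D. Biggins. Lindley-type equations in the branching random walk. \emph{Stochastic Process. Appl.} 75 (1998), 105--133.

\bibitem{BK} J. D. Biggins and A. E. Kyprianou. Seneta--Heyde norming in the branching random walk. \emph{Ann. Probab.} 25 (1997), 337--360.

\bibitem{Caliebe} A. Caliebe. Symmetric fixed points of a smoothing transformation. \emph{Adv. in Appl. Probab.} 35 (2003), 377--394.

\bibitem{DR} E. Dolera and E. Regazzini. Proof of a McKean conjecture on the rate of convergence of Boltzmann-equation solutions. \emph{Probab. Theory Related Fields} 160 (2014), 315--389.

\bibitem{Feller} W. Feller. \emph{An Introduction to Probability Theory and Its Applications}, Vol. II, 2nd ed. Wiley, 1971.

\bibitem{Guivarch} Y. Guivarc'h. Extension d'un th\'eor\`eme de Choquet--Deny \`a une classe de groupes non ab\'eliens. \emph{Ast\'erisque} 4 (1973), 41--59.

\bibitem{Lyons} R. Lyons. A simple path to Biggins' martingale convergence for branching random walk. In \emph{Classical and Modern Branching Processes}, IMA Vol. Math. Appl. 84. Springer, 1997.

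\bibitem{MM} M. Meiners and S. Mentemeier. Solutions to complex smoothing equations. \emph{Probab. Theory Related Fields} 168 (2017), 199--268.

\bibitem{MV} S. Mentemeier and G. Verovkin. A probabilistic study of the set of stationary solutions to spatial kinetic-type equations. arXiv:2501.05133 (2025).

\bibitem{Villani} C. Villani. A review of mathematical topics in collisional kinetic theory. In \emph{Handbook of Mathematical Fluid Dynamics}, Vol. I, 71--305. North-Holland, 2002.

\end{thebibliography}

\end{document}
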